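\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\sO{{\mathcal O}}
\newcommand\PP{{\mathbb P}}
\newcommand\be{{\mathbf e}}
\newcommand\bn{{\mathbf n}}
\newcommand\bp{{\mathbf p}}
\newcommand\bq{{\mathbf q}}

\begin{document}
\title{Koszul Maps and Splitting Conditions for Vector Bundles on Multiprojective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\def\thefootnote{}
\footnote{keywords: splitting criteria; multiprojective spaces; Koszul complexes.}

\begin{abstract}
We give a short proof of the two splitting criteria of Ballico and Malaspina for vector bundles on $\PP^n\times\PP^m$. It uses the Koszul complexes of the factors and Serre duality in top degree, needs no theory of regularity, and extends to any number of factors.
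\end{abstract}

\section{Introduction}\label{S1}

In \cite{Ho} Horrocks proved that a vector bundle on $\PP^n$ splits into line bundles as soon as none of its twists has intermediate cohomology. Analogues on products of projective spaces have been obtained by several methods. Costa and Mir\'o-Roig \cite{CM} use spectral sequences of Beilinson type. Eisenbud, Erman and Schreyer \cite{EES} use Tate resolutions (see also \cite{S}). Ballico and Malaspina \cite{BM} use a multigraded Castelnuovo--Mumford regularity; for an extension of their work see \cite{Mi}. Their main results are the following two theorems (\cite[Theorems 1.3 and 1.4]{BM}, where our $(p,q)$ is written $(-j,-k)$).

\begin{theorem}[Ballico and Malaspina]\label{t1}
For a vector bundle $E$ on $\PP^n\times\PP^m$ the following are equivalent:
\begin{enumerate}
\item[(i)] $H^{p+q}(E(t-p,t-q))=0$ for all $t\in\mathbb Z$ and all $0\le p\le n$, $0\le q\le m$ with $0<p+q<n+m$.
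\item[(ii)] $E$ is a direct sum of line bundles of the form $\sO(a,a)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ballico and Malaspina]\label{t2}
For a vector bundle $E$ on $\PP^n\times\PP^m$ the following are equivalent:
\begin{enumerate}
\item[(a)] $H^i(E(t-p,t-q))=0$ for all $t\in\mathbb Z$, all $0<i<n+m$ and all $0\le p\le n$, $0\le q\le m$ with $p+q\le i$ and $(p,q)\ne(n,0),(0,m)$.
\item[(b)] $E$ is a direct sum of line bundles $\sO(a,b)$ with $|a-b|\le1$.
\end{enumerate}
\end{theorem}

The simplest earlier proof that we know is the original one. It rests on the global generation of regular sheaves. To reach this, one shows that regularity passes to a generic hyperplane section, that it survives positive twists (by induction on the dimension), and that the multiplication maps on sections are surjective. For Theorem \ref{t2} one then lifts a cohomology class of $E$ and a dual class of $E^\vee$ to sections, and compares three Yoneda pairings.

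Here we replace all these steps with a single natural map from $H^0(F)$ to $H^{n+m}(F(-n-1,-m-1))$. In section \ref{S2} we define it and observe that every section outside its kernel splits off. In section \ref{S3} we deduce the two theorems by checking that the map is non-zero for a suitable twist $F$ of $E$. We close that section with the case of an arbitrary number of factors. We use neither restriction to subvarieties, nor spectral sequences, nor any previous splitting theorem. The separate criterion of Evans--Griffith type \cite[Theorem 3.5]{BM} is not considered.

The ingredients are familiar. Starting from the first twist which has a section goes back at least to Grothendieck's argument on $\PP^1$ \cite{G}. Long exact sequences and Serre duality are used to detect direct summands in \cite{BM}, \cite{MM} and \cite{Mi2}, and on Grassmannians in \cite{AM} and \cite{AT}; Lemma \ref{l2} is a one-sided form of that device. In \cite{EES} and \cite{S} a similar link between sections and top cohomology is supplied by the Tate resolution. The two lists of vanishings in our proof of Theorem \ref{t2} are those of \cite{BM}. Our contribution is to notice that condition (i) makes the above map injective at the first twist with a section, which removes regularity, and that naturality removes the dual lifting and the comparison of pairings.

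The ground field $K$ is algebraically closed, of any characteristic, and all the projective spaces have positive dimension. A \emph{balanced twist} is a twist by $\sO(t,\dots,t)$.

\section{Koszul Maps on $\PP^n\times\PP^m$}\label{S2}

Put $X=\PP^n\times\PP^m$ and let $\omega=\sO(-n-1,-m-1)$ be its canonical bundle.

\begin{lemma}\label{l1}
For every vector bundle $F$ on $X$ and every $i\ge0$ there is a linear map
$$\alpha: H^i(F)\to H^{i+n}(F(-n-1,0)),$$
natural in $F$, which is
\begin{itemize}
\item injective if $H^{i+p}(F(-p-1,0))=0$ for $0\le p<n$;
\item surjective if $H^{i+p+1}(F(-p-1,0))=0$ for $0\le p<n$.
\end{itemize}
Exchanging the factors gives a map $\beta:H^i(F)\to H^{i+m}(F(0,-m-1))$ with the symmetric properties.
\end{lemma}

\begin{proof}
The Koszul complex on the coordinates of $\PP^n$ breaks into exact sequences
$$0\to Z_{p+1}\to\sO(-p-1,0)^{\oplus\binom{n+1}{p+1}}\to Z_p\to0\qquad(0\le p<n),$$
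with $Z_0=\sO$ and $Z_n=\sO(-n-1,0)$. Tensor them by $F$ and let $\alpha$ be the composition of the connecting maps $H^{i+p}(F\otimes Z_p)\to H^{i+p+1}(F\otimes Z_{p+1})$. These are natural in $F$. By the long exact sequences they are all injective under the first hypothesis, and all surjective under the second.
\end{proof}

\begin{lemma}\label{l2}
Let $F$ be a vector bundle on $X$. If the composition
$$H^0(F)\xrightarrow{\ \alpha\ }H^n(F(-n-1,0))\xrightarrow{\ \beta\ }H^{n+m}(F\otimes\omega)$$
is non-zero, then $\sO$ is a direct summand of $F$.
\end{lemma}

\begin{proof}
Take $\sigma:\sO\to F$ with $\beta\alpha(\sigma)\ne0$. Serre duality (\cite[III.7.6 and III.7.12]{H}) says that the pairing
$$\mathrm{Hom}(F,\sO)\times H^{n+m}(F\otimes\omega)\to H^{n+m}(\omega)\cong K,\qquad(f,x)\mapsto f_*x,$$
is perfect. So $f_*\beta\alpha(\sigma)\ne0$ for some $f:F\to\sO$. By naturality this class is $\beta\alpha(f\circ\sigma)$. Hence $f\circ\sigma\in H^0(\sO)=K$ is non-zero, and $\sigma$ splits.
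\end{proof}

\section{Proofs of the Splitting Criteria}\label{S3}

Conditions (i) and (a) are invariant under balanced twists and pass to direct summands. By induction on the rank, to get (ii) or (b) it is therefore enough to find one summand of the required form in a bundle $E\ne0$.

\begin{proof}[Proof of Theorem \ref{t1}]
$(i)\Rightarrow(ii)$. The bundle $E(t,t)$ has non-zero sections for $t\gg0$. It has none for $t\ll0$, because the dual of a surjection $\sO(-c,-c)^{\oplus N}\to E^\vee$ embeds $E$ in $\sO(c,c)^{\oplus N}$. After a balanced twist we may thus assume $H^0(E)=0$ and $H^0(E(1,1))\ne0$. Together with (i) this gives
\begin{equation}\label{e1}
H^{p+q}(E(-p,-q))=0\quad\text{for }0\le p\le n,\ 0\le q\le m,\ (p,q)\ne(n,m).
\end{equation}
By Lemma \ref{l1} and the cases $q<m$ of \eqref{e1}, the map
$$\beta:H^p(E(-p,1))\to H^{p+m}(E(-p,-m))$$
is injective for $0\le p\le n$. For $p<n$ its target is zero by \eqref{e1}, so $H^p(E(-p,1))=0$. These are the vanishings which make $\alpha$ injective on $H^0(E(1,1))$. Hence both maps in
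$$0\ne H^0(E(1,1))\xrightarrow{\ \alpha\ }H^n(E(-n,1))\xrightarrow{\ \beta\ }H^{n+m}(E(-n,-m))$$
are injective. By Lemma \ref{l2}, $\sO(-1,-1)$ is a direct summand of $E$.

$(ii)\Rightarrow(i)$. By K\"unneth's formula, $\sO(u,v)$ has intermediate cohomology only if $u\le-n-1$ and $v\ge0$, or $v\le-m-1$ and $u\ge0$. For $\sO(a+t-p,b+t-q)$ this requires
\begin{equation}\label{e2}
(b-a)+(p-q)\ge n+1\quad\text{or}\quad(a-b)+(q-p)\ge m+1.
\end{equation}
Neither can hold when $a=b$, $0\le p\le n$ and $0\le q\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
$(a)\Rightarrow(b)$. If $E$ satisfies (i), we apply Theorem \ref{t1}. Otherwise, by (a), condition (i) fails at $(p,q)=(n,0)$ or $(0,m)$. After a balanced twist and possibly an exchange of the factors, we have $H^n(E(-n,0))\ne0$. Consider
$$H^0(E(1,0))\xrightarrow{\ \alpha\ }H^n(E(-n,0))\xrightarrow{\ \beta\ }H^{n+m}(E(-n,-m-1)).$$
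Condition (a), applied with $t=0$ to the pairs $(p,0)$ and with $t=-1$ to the pairs $(n-1,q)$, gives
$$H^{p+1}(E(-p,0))=0\ \ (0\le p<n),\qquad H^{n+q}(E(-n,-q-1))=0\ \ (0\le q<m).$$
So $\alpha$ is surjective and $\beta$ is injective by Lemma \ref{l1}. Since the middle group is non-zero, $\beta\alpha\ne0$. By Lemma \ref{l2}, $\sO(-1,0)$ is a direct summand of $E$.

$(b)\Rightarrow(a)$. If $|a-b|\le1$, then \eqref{e2} forces $(p,q)=(n,0)$ or $(0,m)$.
\end{proof}

\begin{remark}
For $n=m=1$ condition (a) reads $H^1(E(t,t))=0$ for all $t$. As noted in \cite{BM}, Theorem \ref{t2} is then Kn\"orrer's description \cite{Kn} of the ACM bundles on a smooth quadric surface.
\end{remark}

The same argument works on $X=\PP^{n_1}\times\dots\times\PP^{n_s}$. Put $d=\dim X$, $\bn=(n_1,\dots,n_s)$ and $\be=(1,\dots,1)$, so that $\omega=\sO(-\bn-\be)$. For $I\subseteq\{1,\dots,s\}$, let $\bn_I$ and $\be_I$ be obtained from $\bn$ and $\be$ by setting the coordinates outside $I$ equal to zero. We compare vectors coordinatewise and write $|\bp|=p_1+\dots+p_s$.

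\begin{theorem}\label{t3}
Let $E$ be a vector bundle on $X$. Consider the groups
$$H^i(E(t\be-\bp)),\qquad t\in\mathbb Z,\quad 0<i<d,\quad 0\le\bp\le\bn.$$
\begin{enumerate}
\item[(1)] $E$ is a direct sum of line bundles of the form $\sO(a\be)$ if and only if these groups vanish for $|\bp|=i$.
\item[(2)] $E$ is a direct sum of line bundles of the form $\sO(a\be-\be_I)$ if and only if they vanish for $|\bp|\le i$, except possibly when $(i,\bp)$ has the form $(|\bn_I|,\bn_I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Koszul complex of each factor, with its final term $\sO$ removed, is a locally free resolution of $\sO$. Since $\sO$ is flat, so is the tensor product of these resolutions over the factors in a non-empty set $I$. Its $l$-th term is a sum of bundles $\sO(-\bp-\be_I)$ with $0\le\bp\le\bn_I$ and $|\bp|=l$, and its last term is $\sO(-\bn_I-\be_I)$. Composing connecting maps as in Lemma \ref{l1}, we get a natural map
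$$\alpha_I:H^i(F)\to H^{i+|\bn_I|}(F(-\bn_I-\be_I)).$$
It is injective if $H^{i+|\bp|}(F(-\bp-\be_I))=0$ for all $0\le\bp\le\bn_I$ with $\bp\ne\bn_I$, and surjective if $H^{i+|\bp|+1}(F(-\bp-\be_I))=0$ for the same $\bp$. The proof of Lemma \ref{l2} applies to any natural linear map $H^0(F)\to H^d(F\otimes\omega)$. Again, to show that the vanishings are sufficient we only need to find one summand.

(1): After a balanced twist, $H^0(E)=0$ and $H^0(E(\be))\ne0$. Then $\alpha_{\{1,\dots,s\}}$ is injective on $H^0(E(\be))$, so $\sO(-\be)$ is a direct summand of $E$.

(2): If (1) does not apply, then after a balanced twist $H^{|\bn_I|}(E(-\bn_I))\ne0$ for some non-empty $I$ with non-empty complement $J$. Consider
$$H^0(E(\be_I))\xrightarrow{\ \alpha_I\ }H^{|\bn_I|}(E(-\bn_I))\xrightarrow{\ \alpha_J\ }H^d(E(\be_I)\otimes\omega).$$
The first map is surjective by the hypothesis with $t=0$ and $i=|\bp|+1$. The second is injective by the hypothesis with $t=-1$, $\bp=\bn_I-\be_I+\bq$ and $i=|\bn_I|+|\bq|$, where $0\le\bq\le\bn_J$ and $\bq\ne\bn_J$. In both cases $|\bp|<i<d$, so no exceptional pair occurs. Hence $\sO(-\be_I)$ is a direct summand of $E$.

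For the necessity, suppose that $H^i(\sO(t\be-\be_I-\bp))\ne0$ with $0<i<d$ and $0\le\bp\le\bn$. By K\"unneth's formula there is a proper non-empty set $L$ with $i=|\bn_L|$ such that the $j$-th coordinate of $t\be-\be_I-\bp$ is at most $-n_j-1$ for $j\in L$ and at least $0$ for $j\notin L$. The former inequalities give $t\le0$ and the latter give $t\ge0$. So $t=0$, and then they force $I=L$ and $\bp=\bn_L$. Thus $I\ne\emptyset$ and $(i,\bp)$ is exceptional, as (1) and (2) require.
\end{proof}

\begin{remark}
Part (1) is \cite[Theorem 3.9]{BM}; for $s=1$ it is Horrocks' theorem. Part (2) is \cite[Theorem 3.10]{BM} with a smaller list of vanishings. Some reduction is needed: the list in the arXiv version contains $H^{n_1}(E(-n_1-1,1,0,\dots,0))=0$, which fails for $E=\sO$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} E. Arrondo and F. Malaspina, \emph{Cohomological characterization of vector bundles on Grassmannians of lines}, J. Algebra 323 (2010), 1098--1106.

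\bibitem{AT} E. Arrondo and A. Tocino, \emph{Cohomological characterization of universal bundles of $\mathbb G(1,n)$}, arXiv:2409.18623.

\bibitem{BM} E. Ballico and F. Malaspina, \emph{Regularity and cohomological splitting conditions for vector bundles on multiprojective spaces}, J. Algebra 345 (2011), 137--149. Statements are numbered as in arXiv:0802.0960.

\bibitem{CM} L. Costa and R. M. Mir\'o-Roig, \emph{Cohomological characterization of vector bundles on multiprojective spaces}, J. Algebra 294 (2005), 73--96; corrigendum, J. Algebra 319 (2008), 1336--1338.

\bibitem{EES} D. Eisenbud, D. Erman and F.-O. Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. 40 (2015), 5--36.

\bibitem{G} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem{H} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

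\bibitem{Ho} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem{MM} F. Malaspina and C. Miyazaki, \emph{Cohomological property of vector bundles on biprojective spaces}, arXiv:1801.02521.

\bibitem{Mi} C. Miyazaki, \emph{A cohomological criterion for splitting of vector bundles on multiprojective space}, Proc. Amer. Math. Soc. 143 (2015), 1435--1440.

\bibitem{Mi2} C. Miyazaki, \emph{Syzygy theoretic approach to Horrocks-type criteria for vector bundles}, arXiv:2403.17625.

\bibitem{S} F.-O. Schreyer, \emph{Horrocks splitting on Segre--Veronese varieties}, arXiv:1707.00249.

\end{thebibliography}
\end{document}
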